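\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\tX}{\widetilde{\mathfrak{X}}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ua}{\underline{a}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\oo}{\otimes}
\newcommand{\map}[1]{\xrightarrow{\,#1\,}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The ideal of a symbol, without the Rost motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

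\begin{document}

\begin{abstract}
Let $\ua$ be a nonzero symbol in the mod-$\ell$ Milnor $K$-theory of a field
of characteristic~$0$. We give a short proof that the multiples of $\ua$ are
the elements which vanish over a norm variety, and that the annihilator of
$\ua$ is generated by norms. The Rost motive, on which earlier proofs depend,
is replaced by one algebraic cycle and one intersection number.
\end{abstract}

\maketitle

Let $\ell$ be a prime, and let $\ua=\{a_1,\dots,a_n\}$ be a symbol in
$K^M_n(k)/\ell$. Every multiple of $\ua$ vanishes over a field which splits
$\ua$, and every norm from a finite splitting field annihilates $\ua$. Do these
two observations describe the ideal $(\ua)$ and its annihilator completely?

The purpose of this note is to give a simpler proof that they do. We state the
result in the form given by Weibel and Zakharevich \cite[0.1]{WZ}.

\begin{thm}\label{thm:main}
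Let $k$ be a field of characteristic $0$, let $\ua\in K^M_n(k)/\ell$ be a
nonzero symbol, and let $X$ be a norm variety for $\ua$.
\begin{itemize}
\item[(a)] The kernel of $K^M_*(k)/\ell\to K^M_*(k(X))/\ell$ is the ideal
$(\ua)$.
\item[(b)] The annihilator of $\ua$ in $K^M_*(k)/\ell$ is generated by the
norms $N_{k(x)/k}(\alpha)$, where $x$ is a closed point of $X$ and
$\alpha\in K^M_*(k(x))$.
\end{itemize}
\end{thm}

Norm varieties and $\nu_j$-varieties are recalled in Definition
\ref{def:norm}. Write $K_*$ for $K^M_*(k)/\ell$, and $N_*(Y)\subseteq K_*$ for
the subgroup generated by norms from the closed points of a variety $Y$; it is
an ideal by the projection formula. Both parts of Theorem \ref{thm:main} follow
from one injectivity statement.

\begin{thm}\label{thm:inj}
Suppose in addition that $\mu_\ell\subset k$. Set
$Y_0=\Spec k(\sqrt[\ell]{a_1})$, and for $0<j<n$ let $Y_j$ be a
$\nu_j$-variety which splits $\ua$. Let $I_*\subseteq K_*$ be the ideal of
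elements vanishing over every $k(Y_j)$, and set $Y=Y_{n-1}$. Then there are
injective homomorphisms
\[
\Phi: I_{n+s}\to K_s/N_s(Y),\qquad s\in\Z,
\]
such that $\Phi(xu)=\pm\Phi(x)u$ for homogeneous $x\in I_*$ and $u\in K_*$.
\end{thm}

Set $d=\dim Y=\ell^{n-1}-1$, $b=d/(\ell-1)$ and $m=b+d=\ell b$, and let $\X$ be
the $0$-coskeleton of $\coprod Y_j$. The map $\Phi$ is a composite
\[
I_{n+s}\cong H^{n+s,n+s-1}(\X)\hookrightarrow H^{2m+2+s,m+s}(\X)
\hookrightarrow K_s/N_s(Y).
\]
The first two steps are the familiar ones from \cite{OVV}. The third is a slant
product with a cycle $\theta$ on $Y\times Y$. Evaluating a cup product on
$\theta$ in two different orders shows that this map is injective, provided that
one intersection number is nonzero modulo $\ell^2$ (Proposition
\ref{prop:pairing}). When $n\ge2$, that number is
$\pm\binom{2\ell-2}{\ell-1}c^2$ for an integer $c$. We show that $c$ is prime to
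$\ell$ using the fact that $P^b$ is the $\ell$-th power on $H^{2b,b}$
(Proposition \ref{prop:c}).

\begin{rem}
Theorem \ref{thm:main} is due to Orlov, Vishik and Voevodsky \cite{OVV} for
$\ell=2$. For odd $\ell$, versions of it were proved by Merkurjev and Suslin
\cite[2.1]{MS}, Yagita \cite[10.3]{Yagita}, and Weibel and Zakharevich
\cite{WZ}. These proofs compute $H^{2m+2+s,m+s}(\X)$ from the two triangles of
the Rost motive. For odd $\ell$, Voevodsky constructs this motive as a symmetric
power of a relative Tate motive, and splits it off from $Y$ using a motivic
degree theorem and the identification of a certain unstable operation with
$\beta P^b$ \cite[\S\S2--5]{V/l}. That identification depends in turn on the
computation of the motives of Eilenberg--Mac\,Lane spaces \cite{V-EM}.

None of these constructions appears below. Like the earlier proofs, ours quotes
the norm residue theorem, Rost's existence theorem for splitting varieties, and
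the basic properties of the Steenrod operations. The only additional input
concerns the bottom cell of an Eilenberg--Mac\,Lane space (Theorem
\ref{thm:cell}). The published proof of the norm residue theorem does use the
Rost motive; we need only its statement.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Lemma \ref{lem:BL} and Proposition
\ref{prop:Q} follow \cite{V/2} and \cite{OVV}. Lemma \ref{lem:homotopy} is
Voevodsky's proof that Margolis homology vanishes (\cite[3.2]{V/2},
\cite[\S4]{V/l}), written with homology classes as Vishik does for $\ell=2$ in
\cite[\S3]{Vishik}. The cycle $\rho$ of Section \ref{sec:basic} is Rost's
\emph{basic correspondence}, and $c$ is his invariant $c(Y)$ \cite{Rost}. That
$c$ is prime to $\ell$ is known from the work of Voevodsky and Rost. Rost uses it
to construct the Rost motive among Chow motives, and relates it to
characteristic numbers; the preface of \cite{Rost} also announces that his
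computation of $c$ can be simplified. Our proof of Proposition \ref{prop:c} was
suggested by Kudo's transgression theorem, and Proposition \ref{prop:pairing} by
the periodicity of the cohomology of a cyclic group. To our knowledge these two
arguments are new.
\end{rem}

\subsection*{Notation and conventions}
The field $k$ has characteristic $0$, and varieties are irreducible. A
\emph{space} is a simplicial Nisnevich sheaf on smooth $k$-schemes. The category
$\DM$ of motives has integral coefficients and arbitrary sums, and $\Z(1)$ is
invertible in it. Motivic homology and cohomology have coefficients $\Z/\ell$
unless others are shown. We write $\beta$ for the Bockstein, $\beta_\Z$ for its
integral lift, and $x\doteq y$ if $x=\lambda y$ with
$\lambda\in(\Z/\ell)^\times$.

For smooth $U$ and any coefficients, $H^{p,q}(U)$ vanishes if $q<0$, if $p>2q$
or if $p>q+\dim U$. Moreover $H^{2q,q}(U,\Z)=CH^q(U)$ and $H^{q,q}(k)=K_q$. We
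use these facts from \cite{MVW} without comment.

\section{Motivic homology}

In this section $Y$ is any smooth projective variety, of dimension $d$, with
structure map $\pi$. Define $\tY$ by the cofiber sequence
$Y_+\map{\pi}S^0\map{i}\tY\map{\partial}\Sigma Y_+$. For every space $S$ there
is an exact sequence
\begin{equation}\label{eq:pair}
H^{p-1,q}(S\times Y)\map{\partial}\tH^{p,q}(S_+\wedge\tY)\map{i^*}
H^{p,q}(S)\to H^{p,q}(S\times Y).
\end{equation}
We also regard $i$ as an element of $\tH_{0,0}(\tY)$.

\begin{lem}\label{lem:homology}
\begin{itemize}
\item[(a)] The map $u\mapsto u\cdot i$ induces an isomorphism
$K_s/N_s(Y)\cong\tH_{-s,-s}(\tY)$.
\item[(b)] $\tH_{2q,q}(\tY)=0$ for $q>0$.
\item[(c)] If $w\in\tH_{1,0}(\tY)$ and $\partial w\in CH_0(Y)/\ell$ is
represented by a zero-cycle $z$, then $\ell$ divides $\deg z$ and
$\beta w=\pm(\deg z/\ell)\,i$.
\end{itemize}
\end{lem}

\begin{proof}
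By duality \cite[16.24]{MVW}, the homology sequence of $\tY$ reads
\[
H^{2d-p,d-q}(Y)\map{\pi_*}H^{-p,-q}(k)\map{i}\tH_{p,q}(\tY)
\map{\partial}H^{2d-p+1,d-q}(Y).
\]
In case (b), both neighbors of $\tH_{p,q}(\tY)$ vanish. In case (a), the last
term vanishes. In the coniveau spectral sequence, a point $x$ of codimension $t$
contributes $H^{2d+s-2t,d+s-t}(k(x))$ to $H^{2d+s,d+s}(Y)$, and this is zero
unless $t=d$. So the first term is generated by the groups $K^M_s(k(x))/\ell$ of
closed points, on which $\pi_*$ is the norm.

For (c), note that $\partial$ is injective on $\tH_{1,0}(\tY)$. The weight zero
homology of $\tY$ is computed by the cone of a chain map from the weight zero
complex of $Y$ to $\Z$. In this cone $w$ is represented by $z$, whose integral
boundary is $\pm\deg z\in\Z$. Dividing by $\ell$ gives $\beta w$.
\end{proof}

\section{Norm varieties}

\begin{defn}\label{def:norm}
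A field $F\supseteq k$ \emph{splits} $\ua$ if $\ua=0$ in $K^M_n(F)/\ell$, and a
variety splits $\ua$ if its function field does. A \emph{norm variety} for $\ua$
is a smooth projective variety $X$ of dimension $\ell^{n-1}-1$ which splits
$\ua$, and which has a point over some finite prime-to-$\ell$ extension of each
field splitting $\ua$.

For $j\ge1$, a \emph{$\nu_j$-variety} is a smooth projective variety of
dimension $\ell^j-1$ whose additive Chern number $\deg s_{\ell^j-1}(T)$ is
nonzero modulo $\ell^2$; here $T$ is the tangent bundle. A
\emph{$\nu_0$-variety} is the spectrum of a field of degree $\ell$ over $k$.
\end{defn}

The next theorem is due to Rost; see \cite[0.1 and 1.21]{SJ} and
\cite[Ch.\,10]{HW}.

\begin{thm}\label{thm:Rost}
If $\mu_\ell\subset k$ and $j\ge1$, every nonzero symbol in $K_{j+1}$ is split
by a $\nu_j$-variety.
\end{thm}

\begin{prop}
Theorem \ref{thm:inj} implies Theorem \ref{thm:main}.
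\end{prop}

\begin{proof}
If an element of $K_*$ vanishes over the function field of a smooth variety,
then it vanishes over all of its residue fields, by iterated specialization
\cite[III.7.3]{WK}. In particular the residue fields of $X$ split $\ua$, so
$N_*(X)\subseteq\ann(\ua)$. It is clear that $(\ua)$ vanishes over $k(X)$. We
must prove the two opposite inclusions.

In the situation of Theorem \ref{thm:inj}, $\Phi(\ua)$ is a nonzero element of a
quotient of $K_0=\Z/\ell$, so it is a unit. Therefore each $x\in I_{n+s}$ has the
same image under $\Phi$ as some $\ua u$, and so $x=\ua u$. Similarly, $\ua u=0$
forces $u\in N_*(Y)$. Thus
\begin{equation}\label{eq:IN}
I_*=(\ua)\qquad\text{and}\qquad\ann(\ua)\subseteq N_*(Y).
\end{equation}

In general, set $k'=k(\mu_\ell)$. As $e=[k':k]$ is prime to $\ell$, the symbol
$\ua$ and its initial segments $\{a_1,\dots,a_{j+1}\}$ are nonzero over $k'$.
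Applying Theorem \ref{thm:Rost} to these segments gives varieties $Y_j$ over $k'$
for which \eqref{eq:IN} holds.

Suppose that $x\in K_q$ vanishes over $k(X)$. Since $X$ has a point over a
prime-to-$\ell$ extension of $k'(Y_j)$, specialization and transfer show that $x$
vanishes over $k'(Y_j)$. By \eqref{eq:IN}, $x_{k'}=\ua u$ for some $u$, and
$ex=\ua\,N_{k'/k}(u)$. This proves (a).

Suppose that $\ua u=0$. By \eqref{eq:IN}, $eu$ is a sum of norms
$N_{F/k}(\alpha)$, where each $F$ is the residue field of a closed point of $Y$
and hence splits $\ua$. Choose $E/F$ of degree prime to $\ell$ with
$X(E)\ne\emptyset$. Then $E$ contains the residue field of a closed point of $X$,
so $[E:F]\,N_{F/k}(\alpha)=N_{E/k}(\alpha_E)$ lies in $N_*(X)$. This proves (b).
\end{proof}

From now on we work in the situation of Theorem \ref{thm:inj}.

\section{Milnor operations}

The $0$-coskeleton $\X$ of $\coprod Y_j$ is weakly equivalent to the image of the
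map of sheaves $\coprod Y_j\to\Spec k$. In particular $\X\times Y_j\simeq Y_j$
for each $j$. Let $\tX$ be the cone of $\X_+\to S^0$.

\begin{lem}\label{lem:BL}
\begin{itemize}
\item[(a)] The map $H^{p,q}(k)\to H^{p,q}(\X)$ is an isomorphism for $p\le q$,
and $\tH^{p,q}(\tX)=0$ for $p\le q+1$.
\item[(b)] Multiplication by a primitive root of unity $\zeta\in H^{0,1}(k)$
identifies $H^{q,q-1}(\X)$ with $I_q$.
\end{itemize}
\end{lem}

\begin{proof}
The norm residue theorem \cite[6.17]{V/l} says that
$\Z/\ell(q)\cong\tau^{\le q}R\alpha_*\mu_\ell^{\oo q}$, where $\alpha$ is the map
from the \'etale site to the Nisnevich site. Thus $H^{p,q}$ agrees with \'etale
cohomology for $p\le q$. Since $\X\to\Spec k$ is an \'etale local equivalence and
$H^{q+1,q}(k)=0$, part (a) follows.

Set $\sH^q=R^q\alpha_*\mu_\ell^{\oo q}$. The truncation triangle
$\Z/\ell(q-1)\map{\zeta}\Z/\ell(q)\to\sH^q[-q]$ and (a) give an exact sequence
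\[
0\to H^{q,q-1}(\X)\to K_q\to H^0(\X,\sH^q).
\]
The last group injects into $\bigoplus H^0(Y_j,\sH^q)$, and hence into
$\bigoplus K^M_q(k(Y_j))/\ell$ by \cite[11.1]{MVW}. This proves (b).
\end{proof}

We need the following properties of the stable operations constructed in
\cite[\S\S9--14]{V-ops}. They hold for all primes $\ell$.
\begin{itemize}
\item[(P1)] $P^t(x)=x^\ell$ for $x\in\tH^{2t,t}$.
\item[(P2)] The Milnor operations $Q_j$ have bidegree $(2\ell^j-1,\ell^j-1)$ and
anticommute, and $Q_0=\beta$. Each $Q_j$ is a derivation, except that for
$\ell=2$ there are extra terms in which both factors are acted on by nonempty
products of the $Q_t$ with $t<j$.
\item[(P3)] For $j\ge1$ we have $Q_j=\pm(\beta q_j-q_j\beta)$, where the
operation $q_j$ multiplies the Thom class of a vector bundle $V$ by
$s_{\ell^j-1}(V)$.
\item[(P4)] The algebra generated by $H^{*,*}(k)$, $\beta$ and the $P^t$ has the
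admissible monomials as a basis over $H^{*,*}(k)$. Another basis consists of the
products $Q_EP^R$, where $Q_E=\prod_{t\in E}Q_t$ for a finite set $E$, and $P^R$
is either $1$ or has bidegree $(2w,w)$ with $w>0$.
\end{itemize}
Set $b_j=(\ell^j-1)/(\ell-1)$, so that $b=b_{n-1}$.

\begin{lem}\label{lem:adm}
For $j\ge1$ we have
$\beta P^{b_j}\,Q_{j-1}\cdots Q_0\doteq Q_jQ_{j-1}\cdots Q_0$.
\end{lem}

\begin{proof}
It suffices to show that
$\Theta_j=\beta P^{b_j}\cdots\beta P^{b_1}\beta$ satisfies
$\Theta_j\doteq Q_j\cdots Q_0$ for all $j\ge0$. This monomial is admissible,
hence nonzero. Its bidegree $(p,q)$ has $p-2q=j+1$ and
$q=\sum_{t\le j}(\ell^t-1)$. Expand it in the basis $Q_EP^R$. The coefficients
have $p-2q\le0$, so only sets $E$ with at least $j+1$ elements occur. Comparing
weights, we must have $E=\{0,\dots,j\}$, $P^R=1$ and a scalar coefficient.
\end{proof}

Set $d_j=\dim Y_j=\ell^j-1$. The fundamental class $[Y_j]$ maps to zero in
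$H_{2d_j,d_j}(k)$, so we may choose $r_j\in\tH_{2d_j+1,d_j}(\tY_j)$ with
$\partial r_j=[Y_j]$. For a pointed space $S$, we write
\[
\tH^{p,q}(S\wedge\tY_j)\to\tH^{p-2d_j-1,q-d_j}(S),\qquad y\mapsto y/r_j
\]
for the slant product with $r_j$.

\begin{lem}\label{lem:homotopy}
For every $y\in\tH^{p,q}(S\wedge\tY_j)$ we have
$Q_j(y/r_j)\pm(Q_jy)/r_j\doteq i^*y$.
\end{lem}

\begin{proof}
By Atiyah duality \cite{Riou}, the dual of $(Y_j)_+$ is the Thom spectrum of
$-T_{Y_j}$, and $[Y_j]$ is its Thom class. Regard $r_j$ as a cohomology class on
the dual $D\tY_j$. Then $y/r_j$ is the pullback of the external product of $y$
and $r_j$ along $S\to S\wedge\tY_j\wedge D\tY_j$, and $y/i=i^*y$. By (P2), it is
enough to show that $Q_tr_j=0$ for $t<j$ and that $Q_jr_j\doteq i$.

The first assertion is Lemma \ref{lem:homology}(b). For $j=0$, the second is
Lemma \ref{lem:homology}(c). For $j\ge1$ we have $\beta r_j=0$, so (P3) gives
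$Q_jr_j=\pm\beta(q_jr_j)$ and $\partial(q_jr_j)=\pm s_{d_j}(T_{Y_j})$. Since
$Y_j$ is a $\nu_j$-variety, Lemma \ref{lem:homology}(c) again gives
$Q_jr_j\doteq i$.
\end{proof}

\begin{prop}\label{prop:Q}
The operation
$Q=Q_{n-1}\cdots Q_0:H^{n+s,n+s-1}(\X)\to H^{2m+2+s,m+s}(\X)$
is injective, and is $K_*$-linear up to sign.
\end{prop}

\begin{proof}
Linearity follows from (P2), because every $Q_t$ vanishes on $K_*$. For $p>q$ we
have $H^{p,q}(\X)\cong\tH^{p+1,q}(\tX)$, so we may start with a class on $\tX$
for which $p-q=2$. Applying $Q_{j-1}\cdots Q_0$ raises $p-q$ to
$2+b_j\le\ell^j+1$. It therefore suffices to show that $Q_j$ is injective on
$\tH^{p,q}(\tX)$ when $p-q\le\ell^j+1$.

Since $\tX\wedge(Y_j)_+$ is contractible, $i^*$ identifies this group with
$\tH^{p,q}(\tX\wedge\tY_j)$. Slant product with $r_j$ lowers $p-q$ by $\ell^j$,
so $y/r_j=0$ by Lemma \ref{lem:BL}(a). Lemma \ref{lem:homotopy} now gives
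$i^*y\doteq(Q_jy)/r_j$.
\end{proof}

\section{Slant product with a cycle}

Recall that $Y=Y_{n-1}$ has dimension $d\le m$. Since $\X\times Y\simeq Y$, the
sequence \eqref{eq:pair} gives isomorphisms
\begin{equation}\label{eq:top}
i^*:\tH^{2m+2+s,m+s}(\X_+\wedge\tY)\map{\cong}H^{2m+2+s,m+s}(\X).
\end{equation}
Let $T$ and $M$ be the motives of $\X$ and $Y$, and let $C$ be the reduced motive
of $\tY$, so that there is a triangle
$M\map{\pi}\Z\map{i}C\map{\partial}M[1]$ in $\DM$. The map $T\to\Z$ induces
isomorphisms
\begin{equation}\label{eq:biv}
\tH_{p,q}(\tY)\map{\cong}\Hom(T(q)[p],C\oo\Z/\ell)\qquad\text{for }p\ge q.
\end{equation}
Indeed, with $M$ in place of $C$ the map is always bijective, by duality and
$\X\times Y\simeq Y$. With $\Z$ in place of $C$ it is bijective for $p\ge q$ by
Lemma \ref{lem:BL}(a), and its source is zero for $p<q$. So the five lemma
applies.

\begin{prop}\label{prop:pairing}
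Suppose that there are cycles $\theta\in CH_m(Y\times Y)$ and
$\kappa\in CH^m(Y\times Y)$, and a class
$\gamma\in\tH^{2m+1,m}(\X_+\wedge\tY)$, such that:
\begin{itemize}
\item[(i)] both pushforwards of $\theta$ to $Y$ are zero;
\item[(ii)] the pullback of $\gamma$ to $Y_+\wedge\tY$ is
$\pm\partial(\kappa\bmod\ell)$;
\item[(iii)] $\deg(\theta\cdot\kappa)$ is nonzero modulo $\ell^2$.
\end{itemize}
Then there are injections $H^{2m+2+s,m+s}(\X)\to K_s/N_s(Y)$ which are
$K_*$-linear up to sign.
\end{prop}

\begin{proof}
Regard $\theta$ as a map $\Z(m)[2m]\to M\oo M$. By (i) it lifts to
$M\oo C[-1]$. The image of this lift in $C[-1]$ is zero, by (i) and because
$\Hom(\Z(m)[2m],\Z[-1])=0$. Hence $\theta$ lifts to an integral class
\[
\tilde\theta:\Z(m)[2m+2]\to C\oo C.
\]
A class $y\in\tH^{p,q}(\X_+\wedge\tY)$ is a map $T\oo C\to\Z/\ell(q)[p]$.
Composing $1_T\oo\tilde\theta$ with $y$, applied to the first or to the second
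factor $C$, gives two maps
\[
\Psi_1(y),\ \Psi_2(y):\ T(m)[2m+2]\to C\oo\Z/\ell(q)[p].
\]
If $(p,q)=(2m+2+s,m+s)$, they belong to $\tH_{-s,-s}(\tY)=K_s/N_s(Y)$, by
\eqref{eq:biv} and Lemma \ref{lem:homology}(a). Clearly $\Psi_1$ is $K_*$-linear
up to sign. In view of \eqref{eq:top}, it remains to show that $\Psi_1$ is
injective in these bidegrees.

We first compute $\Psi_2(\eta)$ for $\eta=\beta\gamma$. By \eqref{eq:biv},
$w=\Psi_2(\gamma)$ lies in $\tH_{1,0}(\tY)$. Its boundary $\partial w$ lies in
$H^{2d,d}(\X\times Y)\cong CH_0(Y)/\ell$, where the isomorphism is restriction
along $Y\map{\Delta}Y\times Y\to\X\times Y$. By (ii), the restriction of
$\partial w$ to $Y\times Y$ is, up to sign, the pushforward along $x_2$ of the
cycle $\kappa(x_0,x_2)\,\theta(x_1,x_2)$ on $Y^3$. Setting $x_0=x_1$, we find that
$\partial w=\pm(p_1)_*(\theta\cdot\kappa)$. Since $\tilde\theta$ is integral,
$\Psi_2$ commutes with $\beta$ up to sign. So (iii) and Lemma
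\ref{lem:homology}(c) give
\[
\Psi_2(\eta)=\pm\beta w\doteq i.
\]

Now take coefficients modulo $\ell$, and omit twists and shifts. For
$\psi:T\to C$, write $\langle y,\psi\rangle$ for the composite
$T\map{\Delta}T\oo T\map{1\oo\psi}T\oo C\map{y}\Z/\ell$, so that
$\langle y,i\rangle=i^*y$. The composite
\[
T\map{\Delta\oo\tilde\theta}T\oo T\oo C\oo C\cong(T\oo C)\oo(T\oo C)
\map{y\oo\eta}\Z/\ell
\]
can be evaluated by applying $\eta$ first or by applying $y$ first. This gives
\[
i^*y\doteq\langle y,\Psi_2(\eta)\rangle=\pm\langle\eta,\Psi_1(y)\rangle.
\]
If $\Psi_1(y)=0$, it follows that $i^*y=0$, and then $y=0$ by \eqref{eq:top}.
\end{proof}

\section{The basic correspondence}\label{sec:basic}

We now construct $\theta$, $\kappa$ and $\gamma$ from a principal bundle
$\frP\to\X$ and a lift $f:Y\to\frP$ of the map $Y\to\X$.

If $n=1$, then $Y$ is a cyclic extension of degree $\ell$, and $Y\to\X$ is a
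principal bundle for the group $\cK=\Z/\ell$. We take $\frP=Y$ and $f=1$, and let
$\mu\in H^{1,0}(\X)$ be the class of this bundle.

If $n\ge2$, let $\delta\in H^{n,n-1}(\X)$ correspond to $\ua$ under Lemma
\ref{lem:BL}(b), and set
\[
\mu=\beta_\Z Q_1\cdots Q_{n-2}(\delta)\in H^{2b+1,b}(\X,\Z).
\]
Then $\ell\mu=0$. The reduction of $\mu$ modulo $\ell$ is
$\pm Q_{n-2}\cdots Q_0(\delta)$, which is nonzero by Proposition \ref{prop:Q}. Let
$\cK$ be the simplicial abelian sheaf representing $H^{2b,b}(-,\Z)$, with
fundamental class $\iota$. We take $\frP$ to be the principal $\cK$-bundle
classified by $\mu$, that is, the homotopy fiber of $\mu:\X\to B\cK$. A lift $f$
exists because $H^{2b+1,b}(Y,\Z)=0$.

In both cases, $\X$ is equivalent to a subsheaf of $\Spec k$, so any two points
of $\frP$ lie in the same fiber. Their difference is a map
$\frP\times\frP\to\cK$. This is a class $\rho$ of bidegree $(2b,b)$, integral if
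$n\ge2$, and it satisfies
\begin{equation}\label{eq:cocycle}
\rho(x_0,x_2)=\rho(x_0,x_1)+\rho(x_1,x_2).
\end{equation}
We also write $\rho$ for its pullbacks along $f$ to $\frP\times Y$ and to
$Y\times Y$.

The map $f$ trivializes $\mu$ over $\X\times Y$, so it determines a class
$\mu_Y\in\tH^{2b+1,b}(\X_+\wedge\tY)$ with $i^*\mu_Y=\mu\bmod\ell$. Over $\frP$,
the class $\mu$ also has its tautological trivialization, and the two
trivializations differ by $\rho$ on $\frP\times Y$. Hence $\mu_Y$ pulls back to
$\pm\partial\rho$ on $\frP_+\wedge\tY$. Set
\[
\gamma=P^b(\mu_Y)\in\tH^{2m+1,m}(\X_+\wedge\tY).
\]
Since $P^b$ commutes with $\partial$, (P1) shows that
\begin{equation}\label{eq:gamma}
\gamma\ \text{ pulls back to }\ \pm\partial(\rho^\ell)\ \text{ on }\
\frP_+\wedge\tY.
\end{equation}

Assume for the moment that $n\ge2$. Choose a point $o\in Y(F)$, where $F/k$ is
finite, and set
\[
h=\rho(o,-)\in CH^b(Y_F),\qquad c=\deg(h^{\ell-1})\in\Z.
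\]
Note that $h^\ell=0$, since $\ell b>d$. The point $f(o)$ identifies the fiber of
$\frP$ over $\Spec F$ with $\cK_F$, and $\rho(o,-)$ restricts to $\iota$ on this
fiber. We will show that $c$ is prime to $\ell$, using the following analogue of
the Hurewicz theorem.

\begin{thm}[Voevodsky]\label{thm:cell}
For $b>0$ and every smooth scheme $U$, the canonical map $S^{2b,b}\to\cK$ induces
isomorphisms
$\tH^{*,b}(U_+\wedge\cK,\Lambda)\cong\tH^{*,b}(U_+\wedge S^{2b,b},\Lambda)$,
for any coefficients $\Lambda$.
\end{thm}

Indeed, the suspension spectrum of the cone of this map is $(b+1)$-effective, by
\cite[Theorem 6.1 and \S3]{V-slice}. Compare \cite[\S3]{V-ops}, where a form of
this result is part of the foundations of the Steenrod operations.

\begin{lem}\label{lem:Serre}
For $\Lambda=\Z$ and $\Lambda=\Z/\ell$ there is an exact sequence
\[
0\to H^{2b,b}(\X,\Lambda)\to H^{2b,b}(\frP,\Lambda)\map{\omega}\Lambda
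\map{\mu}H^{2b+1,b}(\X,\Lambda).
\]
The restriction of $e\in H^{2b,b}(\frP,\Lambda)$ to the sphere $S^{2b,b}_F$ in
the fiber $\cK_F$ is $\pm\omega(e)\,\iota$.
\end{lem}

\begin{proof}
The tautological trivialization lifts $\mu$ to a relative class
$t\in H^{2b+1,b}(\X,\frP;\Z)$. We claim that multiplication by $t$ is an
isomorphism
\[
H^{p,0}(\X,\Lambda)\to H^{p+2b+1,b}(\X,\frP;\Lambda)
\]
for all $p$. By the spectral sequence of a simplicial scheme, it is enough to
check this for the bundle induced on each term $U$ of $\X$. That bundle is
trivial, as $H^{2b+1,b}(U,\Z)=0$. So the cone of its projection is
$U_+\wedge\Sigma\cK$, and $t$ is the suspension of $\pm\iota$. Theorem
\ref{thm:cell} reduces the claim to the suspension isomorphism.

Since $H^{-1,0}(\X,\Lambda)=0$ and $H^{0,0}(\X,\Lambda)=\Lambda$, the cohomology
sequence of the pair $(\X,\frP)$ is the desired sequence. The description of
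$\omega$ follows by restricting to $\Spec F$.
\end{proof}

\begin{prop}\label{prop:c}
The integer $c$ is prime to $\ell$.
\end{prop}

\begin{proof}
Set $r=r_{n-1}$ and $\varepsilon=\gamma/r\in H^{2b,b}(\X)$. We will show that
$\beta\varepsilon\ne0$, and that $\varepsilon$ would lift to an integral class if
$\ell$ divided $c$.

Lemma \ref{lem:adm} gives $\beta P^b\mu\doteq Q_{n-1}\mu$, and so
$\beta\gamma\doteq Q_{n-1}\mu_Y$ by \eqref{eq:top}. The class $\mu_Y/r$ has
bidegree $(2(b-d),b-d)$ with $b\le d$, so it is zero or a constant, and $Q_{n-1}$
kills it. Since $\beta r=0$, Lemma \ref{lem:homotopy} gives
\[
\beta\varepsilon=\pm(\beta\gamma)/r\doteq(Q_{n-1}\mu_Y)/r\doteq\mu\ne0
\qquad\text{in }H^{2b+1,b}(\X).
\]

By \eqref{eq:gamma} and $\partial r=[Y]$, the pullback of $\varepsilon$ to $\frP$
is, up to sign, the reduction of the integral class
\[
e=\pi_*(\rho^\ell)\in H^{2b,b}(\frP,\Z),
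\]
where $\pi_*$ is the pushforward along $\frP\times Y\to\frP$. By
\eqref{eq:cocycle}, $\rho$ restricts to $h-\iota$ on $S^{2b,b}_F\times Y$. There
$\iota^2=0$ and $h^\ell=0$, so $\rho^\ell=-\ell\,h^{\ell-1}\iota$. Thus
$\omega(e)=\pm\ell c$.

Suppose that $\ell$ divides $c$. Then $c\mu=0$, so Lemma \ref{lem:Serre} provides
an integral class $e'$ on $\frP$ with $\omega(e-\ell e')=0$. By the same lemma,
$e-\ell e'$ is the pullback of an integral class on $\X$. The reduction of that
class is $\pm\varepsilon$, because $H^{2b,b}(\X)\to H^{2b,b}(\frP)$ is injective.
This contradicts $\beta\varepsilon\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Lemma \ref{lem:BL}(b) and Proposition \ref{prop:Q}, it suffices to verify the
hypotheses of Proposition \ref{prop:pairing}. By \eqref{eq:gamma}, (ii) holds for
any cycle $\kappa$ on $Y\times Y$ which is congruent to $\rho^\ell$ modulo
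$\ell$.

If $n=1$, then $Y\times Y$ is the disjoint union of the graphs
$\Gamma_0,\dots,\Gamma_{\ell-1}$ of the elements of $\Z/\ell$, and
$\rho^\ell=\rho$ takes the value $j$ on $\Gamma_j$. Take
$\kappa=\sum j\,\Gamma_j$ and $\theta=\Gamma_1-\Gamma_0$. Then (i) is clear, and
$\theta\cdot\kappa=\Gamma_1$ has degree $\ell$.

If $n\ge2$, take $\kappa=\rho^\ell$ and $\theta=\rho^{\ell-2}$. The cycle
$\theta$ has dimension $2d-(\ell-2)b=m$, and (i) holds because $m>d$. Over $F$ we
have $\rho=1\times h-h\times1$, by \eqref{eq:cocycle}. As $h^\ell=0$,
\[
\deg(\theta\cdot\kappa)=\deg\rho^{2\ell-2}=\pm\binom{2\ell-2}{\ell-1}c^2.
\]
The binomial coefficient is divisible by $\ell$ exactly once, and $c$ is prime to
$\ell$ by Proposition \ref{prop:c}. This gives (iii), and finishes the proof of
Theorems \ref{thm:inj} and \ref{thm:main}.
\end{proof}

\end{document}
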